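\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ga}{\alpha}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\Gvf}{\varphi}
\newcommand{\GG}{\Gamma}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the concavity criterion for negative Neumann-Poincar\'e eigenvalues in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Ji and Kang: if a closed $C^{1,\Ga}$ surface is concave with respect to an interior point, then the Neumann-Poincar\'e operator has a negative eigenvalue on the surface or on its inversion about that point. The proof applies the divergence theorem to the potential of a small charged patch. A separate argument shows that the first alternative always occurs, with infinitely many negative eigenvalues.
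\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 47A75 (primary), 31B10 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann-Poincar\'e operator, negative eigenvalue, Dirichlet energy, Kelvin transform, non-convex domain.}

\section{Introduction}

A charge on a closed surface stores part of its energy inside the surface and the rest outside. The eigenvalues of the Neumann-Poincar\'e (NP) operator measure how the energy is divided, and a negative eigenvalue exists exactly when some charge stores more energy inside than outside. This point of view is due to Poincar\'e, and its modern form to Khavinson, Putinar and Shapiro \cite{KPS}. We refer to \cite{AKMP} for a survey.

In three dimensions the existence of such a charge depends on the surface. There is none on a sphere, but there is one on a thin oblate spheroid \cite{Ahner}. Infinitely many negative eigenvalues are known to exist on tori \cite{AJKKM}, on non-convex $C^\infty$ surfaces \cite{MR}, and on convex $C^{1,\Ga}$ surfaces with a flat face \cite{GHS}. Ji and Kang \cite{JK} found a criterion which applies to a general bounded $C^{1,\Ga}$ domain $\GO$. They call $\p\GO$ concave with respect to $p\in\GO$ if
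\beq\label{concave}
(x_0-p)\cdot\nu_{x_0}<0 \quad\text{for some } x_0\in\p\GO,
\eeq
where $\nu$ is the outward unit normal, and they show that $\p\GO$ or its inversion about $p$ then has a negative NP eigenvalue. Theirs is the only proof known to us at this regularity, since the pseudo-differential method of \cite{MR} requires a smooth boundary.

The aim of this paper is to simplify that proof. Ji and Kang compute how the normal vector, the surface element, the density and finally the NP operator change under inversion. They deduce an identity for the sum of the two quadratic forms, and make the sum negative with a density obtained by inverting the single layer operator. We keep their idea of adding the two forms, and replace both steps. The identity is obtained from the divergence theorem, with no computation on the inverted surface and no transformation formula for the operator. The density is a uniform charge on a small patch around $x_0$, so that no integral equation has to be solved.

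Section \ref{sec:main} recalls the NP operator and states the results. Section \ref{sec:proof} contains the whole of the short proof. Section \ref{sec:direct} is an independent supplement, in which a longer argument removes the inversion from the conclusion.

\section{The NP operator and statements of results}\label{sec:main}

Let $D\subset\Rbb^3$ be a bounded open set with $C^{1,\Ga}$ boundary, $\Ga>0$, and let $\GG(x)=-1/(4\pi|x|)$. The single layer potential and the NP operator are
\begin{align*}
\Scal_{\p D}[\Gvf](x)&:=\int_{\p D}\GG(x-y)\Gvf(y)\,d\sigma(y), && x\in\Rbb^3,\\
\Kcal^*_{\p D}[\Gvf](x)&:=\int_{\p D}\nu_x\cdot\nabla_x\GG(x-y)\Gvf(y)\,d\sigma(y), && x\in\p D.
\end{align*}
We use the following standard facts (see \cite{KPS} and \cite[sections 1.1 and 2]{GHS}). The form $\la\Gvf,\psi\ra_{\p D}:=-\int_{\p D}\Gvf\,\overline{\Scal_{\p D}[\psi]}\,d\sigma$ is an inner product on $L^2(\p D)$, and $\Kcal^*_{\p D}$ is compact and self-adjoint on the completion $\Hcal^*=H^{-1/2}(\p D)$. The potential $u=\Scal_{\p D}[\Gvf]$ has normal derivatives $(\pm\frac12 I+\Kcal^*_{\p D})[\Gvf]$ from outside and inside, so Green's formula gives Poincar\'e's identity
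\beq\label{energy}
2\la\Kcal^*_{\p D}[\Gvf],\Gvf\ra_{\p D}=Q_D(u):=\int_{\Rbb^3\setminus D}|\nabla u|^2\,dx-\int_D|\nabla u|^2\,dx .
\eeq
By the spectral theorem, \emph{$\Kcal^*_{\p D}$ has a negative eigenvalue as soon as $Q_D(u)<0$ for one single layer potential $u$.}

For $p\in\GO$ and $r>0$, let $T_px:=p+r^2(x-p)/|x-p|^2$. The inverted surface $T_p(\p\GO)$ is the boundary of the bounded open set
$$
\GO_p^*:=T_p(\Rbb^3\setminus\overline\GO)\cup\{p\},
$$
whose exterior is $T_p(\GO\setminus\{p\})$. Thus $T_p$ exchanges inside and outside.

\begin{theorem}[Ji and Kang \cite{JK}]\label{thm1}
Let $\GO\subset\Rbb^3$ be a bounded domain with $C^{1,\Ga}$ boundary, $\Ga>0$, and let $p\in\GO$ satisfy \eqref{concave}. Then at least one of $\Kcal^*_{\p\GO}$ and $\Kcal^*_{\p\GO_p^*}$ has a negative eigenvalue.
\end{theorem}

If $\p\GO$ is $C^2$ and has negative Gaussian curvature at $x_0$, then $\GO$ contains a point $p$ on the outer side of the tangent plane at $x_0$, and the theorem applies. This is the corollary drawn in \cite{JK}.

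A domain satisfying \eqref{concave} is not convex. So the next theorem decides the alternative in Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
If a bounded domain $\GO\subset\Rbb^3$ with $C^{1,\Ga}$ boundary is not convex, then $\Kcal^*_{\p\GO}$ has infinitely many negative eigenvalues.
\end{theorem}

For $C^\infty$ boundaries this is due to Miyanishi and Rozenblum \cite{MR}, who expected their results to extend to $C^{1,1}$ boundaries. We have not found the $C^{1,\Ga}$ statement in the literature.

\section{Energy under inversion}\label{sec:proof}

Translations and dilations do not change NP eigenvalues, so we take $p=0$ and $r=1$. We write $x^*=x/|x|^2$ and $\GO^*=\GO_0^*$.

In view of \eqref{energy}, the identity below is the energy form of \cite[Proposition 3.2(i)]{JK}. We derive it from classical properties of the Kelvin transform, for which see \cite{Kellogg}.

\begin{lemma}\label{kelvin}
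Let $u=\Scal_{\p\GO}[\Gvf]$ with $\Gvf$ real and bounded. Then $u^*(x^*):=|x|u(x)$ defines a single layer potential on $\p\GO^*$, and
\beq\label{sum}
Q_\GO(u)+Q_{\GO^*}(u^*)=2\Phi, \quad\text{where}\quad \Phi:=\int_{\p\GO}\frac{x\cdot\nu_x}{|x|^2}\,u^2\,d\sigma .
\eeq
\end{lemma}

\begin{proof}
Since $|x^*-y^*|=|x-y|/(|x||y|)$, we have
$$
u^*(x^*)=\int_{\p\GO}\GG(x^*-y^*)\,\frac{\Gvf(y)}{|y|}\,d\sigma(y),
$$
which is the potential of a bounded density on $\p\GO^*$. The inversion is conformal and multiplies lengths by $|x|^{-2}$. Therefore, as $\operatorname{div}(x/|x|^2)=|x|^{-2}$,
\beq\label{pointwise}
|\nabla u^*(x^*)|^2\,dx^*=\frac{|\nabla(|x|u)|^2}{|x|^2}\,dx=\Big(|\nabla u|^2+\operatorname{div}\frac{u^2x}{|x|^2}\Big)dx .
\eeq
The flux of $u^2x/|x|^2$ through $\p\GO$ is $\Phi$. Its flux through the sphere $|x|=s$ tends to $0$ as $s\to0$ and as $s\to\infty$, because $|u(x)|\le C/(1+|x|)$. Integrating \eqref{pointwise} over $\GO$ and over its exterior, we get
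$$
\int_{\Rbb^3\setminus\GO^*}|\nabla u^*|^2=\int_\GO|\nabla u|^2+\Phi, \qquad
\int_{\GO^*}|\nabla u^*|^2=\int_{\Rbb^3\setminus\GO}|\nabla u|^2-\Phi .
$$
Subtraction gives \eqref{sum}.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm1}}.
By \eqref{concave} there are $c,\Gd>0$ such that $x\cdot\nu_x/|x|^2\le-c$ on $\p\GO\cap B(x_0,\Gd)$. For $0<\Ge<\Gd/2$, spread the charge $4\pi$ uniformly over $\p\GO\cap B(x_0,\Ge)$, and let $u$ be its potential. Then $|u(x)|\ge(|x-x_0|+\Ge)^{-1}$ everywhere, and $|u|\le2/\Gd$ outside $B(x_0,\Gd)$. Hence, with $C$ independent of $\Ge$,
$$
\Phi\le C-c\int_{\p\GO\cap B(x_0,\Gd)}\frac{d\sigma(x)}{(|x-x_0|+\Ge)^2}.
$$
Since $|x-x_0|^{-2}$ is not integrable on a surface through $x_0$, we have $\Phi<0$ for small $\Ge$. By \eqref{sum}, one of $Q_\GO(u)$ and $Q_{\GO^*}(u^*)$ is negative, and the corresponding NP operator has a negative eigenvalue. \qed

\section{Removal of the inversion}\label{sec:direct}

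We now prove Theorem \ref{thm2}, again with test functions which concentrate at a boundary point. Functions may be complex-valued in this section, and we write $x=(y,z)\in\Rbb^2\times\Rbb$. The first lemma is a familiar touching argument (compare \cite[section 2.1]{Hor}).

\begin{lemma}\label{touch}
If $\GO$ is not convex, there are Cartesian coordinates centered at a point of $\p\GO$, and $a,b>0$, such that near the origin $\GO=\{z<h(y)\}$ with
$$
h(0)=0,\qquad \nabla h(0)=0,\qquad h(y)\ge q(y):=ay_1^2-by_2^2 .
$$
\end{lemma}

\begin{proof}
A closed, connected, locally convex subset of $\Rbb^3$ is convex \cite{Tietze}. So $\GO$ is somewhere the region below the graph of a non-concave function $k$ on a disk. After a rigid motion of the $y$-plane, there is an affine function $\ell$ such that $k-\ell$ vanishes at the ends of a segment $[-l,l]\times\{0\}$ and is negative somewhere on it. If $a',s>0$ are small and then $b'$ is large, $k-\ell-a'y_1^2+b'y_2^2$ attains its minimum over $[-l,l]\times[-s,s]$ at an interior point. Thus a hyperbolic paraboloid touches $\p\GO$ from inside. It has negative Gaussian curvature, so its principal directions and its normal at the point of contact give the required coordinates.
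\end{proof}

The second lemma combines the principles of Dirichlet and Thomson. Put
$$
J_D(u,V):=\int_D|V|^2\,dx+\int_{\Rbb^3\setminus D}|\nabla u|^2\,dx-2\operatorname{Re}\int_{\p D}\overline u\,V\cdot\nu\,d\sigma .
$$

\begin{lemma}\label{dual}
Suppose that $\Kcal^*_{\p\GO}$ has finitely many negative eigenvalues. Then there is $C$ such that $J_\GO(u,V)\ge-C\|u\|_{L^1(\p\GO)}^2$ for all compactly supported $u\in C^1(\Rbb^3\setminus\GO)$ and all divergence-free $V\in C^1(\overline\GO)$.
\end{lemma}

\begin{proof}
The operator $\Scal_{\p\GO}:H^{-1/2}(\p\GO)\to H^{1/2}(\p\GO)$ is invertible \cite{McLean}, so there is $w=\Scal_{\p\GO}[\Gvf]$ with $w=u$ on $\p\GO$. Dirichlet's principle and the divergence theorem give
$$
\int_{\Rbb^3\setminus\GO}|\nabla u|^2\ge\int_{\Rbb^3\setminus\GO}|\nabla w|^2, \qquad
2\operatorname{Re}\int_{\p\GO}\overline u\,V\cdot\nu\le\int_\GO\big(|V|^2+|\nabla w|^2\big).
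$$
Let $\psi_j$ be orthonormal eigenfunctions for the negative eigenvalues $\lambda_j$. By \eqref{energy},
$$
J_\GO(u,V)\ge Q_\GO(w)\ge2\sum_j\lambda_j|\la\Gvf,\psi_j\ra_{\p\GO}|^2
=2\sum_j\lambda_j\Big|\int_{\p\GO}u\,\overline{\psi_j}\,d\sigma\Big|^2 .
$$
It remains to see that $\psi_j$ is bounded. Having a weakly singular kernel, $\Kcal^*_{\p\GO}$ is also compact on $C(\p\GO)$, which is dense in $\Hcal^*$. In passing from $C(\p\GO)$ to $\Hcal^*$, the null space of $\Kcal^*_{\p\GO}-\lambda_jI$ can only grow and its cokernel can only shrink. The index is zero on both spaces, so $\psi_j\in C(\p\GO)$.
\end{proof}

For a polynomial $G$, let
$$
U(x):=\frac{G(\zeta)}{|x|},\qquad \zeta:=\frac{y_1+iy_2}{|x|+z},\qquad W:=|\nabla_yU|^2-|\p_zU|^2 .
$$
Here $\zeta$ is the stereographic coordinate of $x/|x|$, so $G(\zeta)$ is harmonic on the punctured sphere. Hence $U$ is harmonic off the half-line $\{y=0,\ z\le0\}$. (These classical harmonics go back to Donkin; see \cite{Hobson}.) On the equator $\zeta=e^{i\theta}$, the derivatives of $G(\zeta)$ along and across the equator have the same modulus. So $W(y,0)=|G(e^{i\theta})|^2|y|^{-4}$, where $\theta$ is the polar angle of $y$. Since $W$ is smooth on the closed upper hemisphere and homogeneous of degree $-4$, we have for $\Ge>0$
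\beq\label{W}
W(y,\Ge)=\rho^{-4}\big(|G(e^{i\theta})|^2+O(\Ge/\rho)\big),\qquad \rho:=(|y|^2+\Ge^2)^{1/2}.
\eeq

Fix $\Gd>0$ so that $\GO=\{z<h(y)\}$ in $B(0,3\Gd)$, with $q\le h$ and $|h(y)|\le|y|$ for $|y|<3\Gd$. Let $g:=h-q\ge0$ and $\Ge=e^{-t}$, and define
$$
N(t):=\int_{|y|<\Gd}\frac{g(y)}{\rho^4}\,dy,\qquad
m_G:=\int_0^{2\pi}q(\cos\theta,\sin\theta)\,|G(e^{i\theta})|^2\,d\theta .
$$
From now on constants may depend on $G$, but not on $t\ge1$.

\begin{prop}\label{key}
Under the hypotheses of Lemmas \ref{touch} and \ref{dual},
\beq\label{ineq}
\int_{|y|<\Gd}g(y)W(y,\Ge)\,dy+m_G\,t\le\frac14N(t)+C .
\eeq
\end{prop}

\begin{proof}
Let $u_\Ge(y,z):=U(y,\Ge+z)$ and $v_\Ge(y,z):=U(y,\Ge-z)$. On the set $|z|\le|y|$, their derivatives of order $k\ge0$ are $O(\rho^{-1-k})$. The field $\nabla v_0$ is divergence-free on the star-shaped set $\Rbb^3\setminus\{y=0,\ z\ge0\}$, so it equals $\operatorname{curl}A$ there for a smooth $A$. Take $\chi\in C_c^\infty(B(0,2\Gd))$ with $\chi=1$ on $B(0,\Gd)$, and set
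$$
u:=\chi u_\Ge,\qquad V:=\operatorname{curl}\big(\chi(y,z)A(y,z-\Ge)\big).
$$
These are smooth on $\Rbb^3\setminus\GO$ and $\overline\GO$, respectively, and $|u|\le C/|x|$ on $\p\GO$. So Lemma \ref{dual} gives $J_\GO(u,V)\ge-C$.

We compare $\GO$ with $H=\{z<0\}$. By reflection and Green's formula, the three integrals in $J_H(u_\Ge,\nabla v_\Ge)$ are equal, so $J_H(u_\Ge,\nabla v_\Ge)=0$. The cutoff acts only where $|x|\ge\Gd$, and this region contributes $O(1)$ to each integral. Hence $J_H(u,V)=O(1)$. The field $\overline uV$ is smooth on the set $|z|\le|y|$, and the divergence theorem between $z=0$ and $z=h(y)$ gives
$$
J_\GO(u,V)-J_H(u,V)=\int_{|y|<\Gd}\int_0^{h(y)}F\,dz\,dy+O(1),
$$
where $F:=|\nabla v_\Ge|^2-|\nabla u_\Ge|^2-2\operatorname{Re}\nabla v_\Ge\cdot\nabla\overline{u_\Ge}$. Now $F(y,0)=-2W(y,\Ge)$, and $|\p_zF|\le C\rho^{-5}$ for $|z|\le|y|$. It follows that
\beq\label{hW}
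\int_{|y|<\Gd}h(y)W(y,\Ge)\,dy\le C\int_{|y|<\Gd}\frac{h^2}{\rho^5}\,dy+C .
\eeq

We have $h^2\le2g^2+2q^2$, where $g=o(|y|)$ and $q^2\rho^{-5}\le C/|y|$. So the right-hand side of \eqref{hW} is at most $\frac14N(t)+C$. On the left we write $h=g+q$. Since $\int_0^\Gd s^3(s^2+\Ge^2)^{-2}ds=t+O(1)$ and $\int_{\Rbb^2}\Ge\rho^{-3}dy=2\pi$, we see from \eqref{W} that $q$ contributes $m_Gt+O(1)$. This proves \eqref{ineq}.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm2}}.
Suppose that there are only finitely many negative eigenvalues. We use \eqref{ineq} for two choices of $G$, together with
$$
0\le N(t)\le C\int_{\Rbb^2}\frac{dy}{\rho^3}\le Ce^t,\qquad N'(t)=4\int_{|y|<\Gd}\frac{\Ge^2g(y)}{\rho^6}\,dy .
$$

First let $G=1$. Then $W(y,\Ge)=\rho^{-4}-2\Ge^2\rho^{-6}$, and \eqref{ineq} gives $N'\ge\frac32N-Ct$. Multiplying by $e^{-3t/2}$ and integrating from $t$ to $\infty$, we obtain $N(t)\le Ct$.

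Next let $G(\zeta)=(2+\zeta)^n$. As $n\to\infty$, the weight $|G(e^{i\theta})|^2=(5+4\cos\theta)^n$ concentrates at $\theta=0$, and $q(1,0)=a>0$. So we may fix $n$ with $m_G>0$. Since $|G(e^{i\theta})|\ge1$, \eqref{W} implies $W(y,\Ge)\ge\frac12\rho^{-4}-C\Ge^2\rho^{-6}$, and \eqref{ineq} gives $m_Gt\le CN'(t)+C$. Thus $N$ grows at least quadratically, which contradicts $N(t)\le Ct$. \qed

\end{document}
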